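\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tr}{\mathrm{tr}}
\def\CA{{\cal A}}
\def\CG{{\cal G}}
\def\CK{{\cal K}}
\def\CL{{\cal L}}
\def\CP{{\cal P}}
\def\CR{{\cal R}}

\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large\it Lorentz Invariant Killing Metric and Tree Amplitudes\\[2mm]
of Non-Abelian Tensor Gauge Fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
The transversal Killing metric of the extended Poincar\'e algebra depends on a fixed light-like vector. We remove this dependence by combining that vector and the transversal vector variable into a spinor argument of the gauge field. The resulting Lagrangian is local, gauge and Poincar\'e invariant, has positive energy and admits a star-product deformation. We calculate all its tree amplitudes in closed form, for any number of particles and all polarisations. The normalisable states have continuous spin, and no positive Lorentz invariant Killing metric can give normalisable states of higher helicity. Waves of definite helicity arise as limits, and in the deformed theory they have finite non-zero amplitudes for every assignment of integer helicities. With one curvature term added, the Lagrangian is exactly gauge invariant in a curved space-time if and only if the Riemann tensor is divergence free, in particular in every Einstein space.
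\end{abstract}
\end{titlepage}

{\bf 1.}~A Yang-Mills theory \cite{yang} is specified by a Lie algebra and an invariant scalar product on it. The algebra determines the interaction and the scalar product determines the sign of the energy. If the generators carry Lorentz indices, the gauge bosons acquire higher spins, and the scalar product has to be Lorentz invariant and positive at the same time\footnote{Fields in unitary representations of the Lorentz group go back to Majorana \cite{majorana}; see also Budini and Fronsdal \cite{budini}. The continuous-spin representations of Wigner \cite{wigner} were studied in field theory by Iverson and Mack \cite{iverson}, Schuster and Toro \cite{schuster}, Metsaev \cite{metsaev} and, with an auxiliary spinor, by Buchbinder et al.\ \cite{buch1}. For the obstructions to high spin interactions see Aragone and Deser \cite{aragone}, Benincasa and Cachazo \cite{bc} and Serrani \cite{serrani}.}.

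Savvidy's theory of non-Abelian tensor gauge fields \cite{sav05} uses the extended Poincar\'e algebra $L_G(\CP)$ with generators $L_a e^{\lambda_1}\cdots e^{\lambda_s}$. Its Killing metric built from $\eta^{\lambda\rho}$ is Lorentz invariant but indefinite \cite{sav13}. In \cite{sav17} the negative norms are removed by projecting onto the plane transversal to a fixed light-like vector $n$. That article also computes three-particle amplitudes and proposes a Lagrangian for curved space-time. As we shall see in (\ref{ndep}), the vector $n$ does not drop out of the amplitudes.

Here we make $n$ an argument of the gauge field. The pair $(n,e)$ is equivalent to a Weyl spinor $\zeta$, and our Lagrangian is
\be\label{main}
\CL=\int d^4\zeta\,\Big(-\frac14\,\CG^a_{\mu\nu}(x,\zeta)\,\CG^{a\mu\nu}(x,\zeta)
+\frac12\,\CA^a_\mu(x,\zeta)\,\CR^{\mu\nu}\CA^a_\nu(x,\zeta)\Big),
\ee
where $\CR_{\mu\nu}$ is the Riemann curvature acting on $\zeta$. The commutator in $\CG_{\mu\nu}$ contains a parameter $\theta\geq0$ and is the commutator of \cite{sav17} at $\theta=0$. We shall establish three results.
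\begin{itemize}
\item[(i)] In flat space-time (\ref{main}) is gauge and Poincar\'e invariant, and the energy of the full non-linear theory is positive.
\item[(ii)] All its tree amplitudes are given by (\ref{amp}), (\ref{I0}) and (\ref{Itheta}). At $\theta>0$ their helicity limits (\ref{hel}) provide a finite, non-zero and Lorentz invariant colour-ordered amplitude for any number $r\geq4$ of particles of any integer helicities.
\item[(iii)] In curved space-time (\ref{main}) is gauge invariant, to all orders in the coupling constant, if and only if $\nabla^\mu R_{\mu\nu\rho\sigma}=0$.
\end{itemize}

The closest earlier amplitudes at arbitrary multiplicity are maximally helicity violating (MHV) and contain two high spin particles. Georgiou and Savvidy \cite{gs} obtained them by on-shell recursion, and Adamo and Tran \cite{at} obtained a different family from a complex, non-unitary action. We shall recover the formula of \cite{gs} from (\ref{main}) as a special case. The idea of taking gauge fields square integrable in an auxiliary variable was used by Cvitan et al.\ \cite{mhs1,mhs2}, who also related it to continuous spin. Their action is non-local in $x$, and positivity of the energy is shown in \cite{mhs1} for its quadratic part. Amplitudes of continuous-spin particles were constructed on shell, without a Lagrangian, in \cite{bdr,bbfs}. We do not know of an earlier local non-Abelian Lagrangian for these particles.

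\bigskip
{\bf 2.}~We use the signature $(+---)$, write vectors as matrices with $k^2=\det k_{\alpha\dot\alpha}$ and put $\la ab\ra=a_1b_2-a_2b_1$. The measures $d^2z$ and $d^4\zeta$ are Lebesgue measures on $\mathbb C$ and $\mathbb C^2$, and
\[
\E(z)=e^{iz+i\bar z},\qquad \int d^2p\;\E(pz)=\pi^2\delta^2(z).
\]
The transversal representation of \cite{sav17} is defined by $n^2=0$, $n\cdot e=0$, $e^2=-1$, with $e$ taken modulo $n$. For future directed $n$ the solutions are Penrose's null flags \cite{pr}:
\be\label{flag}
n_{\alpha\dot\alpha}=\zeta_\alpha\bar\zeta_{\dot\alpha},\qquad
e_{\alpha\dot\alpha}=\zeta_\alpha\bar o_{\dot\alpha}+o_\alpha\bar\zeta_{\dot\alpha},\qquad \la\zeta o\ra=1 .
\ee
A different choice of $o$ adds a multiple of $n$ to $e$, and $\zeta\to e^{i\varphi/2}\zeta$ rotates $e$ by the angle $\varphi$. A function of $(n,e)$ is therefore an even function of $\zeta$. At fixed $n$ the Fourier modes in $\varphi$ of $\CA_\mu(x,\zeta)$ are the transversal helicity components of the tensor gauge fields.

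Let $\CK$ be the space of even Schwartz functions $X(\zeta)=X^a(\zeta)L_a$ with values in the anti-Hermitian $N\times N$ matrices, where $\tr\,L_aL_b=-\delta_{ab}$. We combine matrix multiplication with the Moyal product, familiar from high spin algebras \cite{vasiliev}. On plane waves it is
\be\label{star}
W_a\star W_b=\E(\theta\la ab\ra)\,W_{a+b},\qquad W_a(\zeta)=\E(\la a\zeta\ra).
\ee
This product is associative and Lorentz covariant, and it preserves the Schwartz class \cite{folland}. It follows from (\ref{star}) that
\be\label{cyc}
\overline{f\star h}=\bar h\star\bar f,\qquad \int d^4\zeta\,f\star h=\int d^4\zeta\,fh .
\ee
Hence $\CK$ is a real Lie algebra with $[X,Y]=X\star Y-Y\star X$. At $\theta=0$ the commutator is pointwise, and $U(N)$ may be replaced by any compact subgroup $G$. We define the Killing metric by
\be\label{killing}
\la X|Y\ra=-\int d^4\zeta\;\tr\,X\star Y=\int d^4\zeta\;X^a(\zeta)Y^a(\zeta).
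\ee
It is positive definite. It is Lorentz invariant because $SL(2,\mathbb C)$ preserves $d^4\zeta$. By (\ref{cyc}) it satisfies $\la[Z,X]|Y\ra+\la X|[Z,Y]\ra=0$.

At $\theta=0$ and for simple $G$ there is no other choice. Let $B$ be a continuous bilinear form with these two invariances on functions compactly supported in $\zeta\neq0$. Invariance under those $Z$ which are constant on the supports of $f$ and $h$ gives $B(L_af,L_bh)=\delta_{ab}\,b(f,h)$. Invariance under $Z=L_c\phi$ then gives $b(\phi f,h)=b(f,\phi h)$, so that $b(f,h)=\tau(fh)$ for a distribution $\tau$. The Lorentz group is transitive on $\zeta\neq0$, therefore $\tau$ is a multiple of $d^4\zeta$.

In flat space-time the field strength and the gauge transformation are
\be\label{G}
\CG_{\mu\nu}=\partial_\mu\CA_\nu-\partial_\nu\CA_\mu+g[\CA_\mu,\CA_\nu],\qquad
\delta\CA_\mu=\partial_\mu\xi+g[\CA_\mu,\xi],
\ee
with $\CA_\mu(x),\xi(x)\in\CK$. Lorentz transformations act simultaneously on $x$, on the index $\mu$ and on $\zeta$. Since $\delta\CG_{\mu\nu}=g[\CG_{\mu\nu},\xi]$, the Lagrangian $-\frac14\la\CG_{\mu\nu}|\CG^{\mu\nu}\ra$ is gauge invariant. Its energy density is
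\be
T^{00}=\frac12\sum_i\la\CG_{0i}|\CG_{0i}\ra+\frac12\sum_{i<j}\la\CG_{ij}|\CG_{ij}\ra\;\geq\;0 .
\ee
Thus {\it the Lagrangian is local in $x$, gauge and Poincar\'e invariant, and has positive energy}. This is the statement (i).

\bigskip
{\bf 3.}~The linearised field equation is the Maxwell equation at each $\zeta$. Up to gauge transformations its plane wave solutions are
\be
\CA_\mu=L_a\,\psi(\zeta)\,\varepsilon^\sigma_\mu(k)\,e^{ikx},\qquad k=\pm\lambda\bar\lambda,\quad\sigma=\pm1,
\ee
where $\varepsilon^\sigma$ are the photon polarisation vectors. For each $k$, $a$ and $\sigma$ the states form the Hilbert space of even square integrable functions $\psi$. Choose a spinor $\mu$ with $\la\lambda\mu\ra=1$, so that $\zeta=\la\zeta\mu\ra\lambda+\la\lambda\zeta\ra\mu$, and introduce the waves
\be\label{waves}
\psi_{u,q}(\zeta)=\delta^2(\la\lambda\zeta\ra-u)\;\E(q\la\zeta\mu\ra),\qquad u,q\in\mathbb C .
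\ee
By Fourier inversion they are complete:
\be\label{complete}
\int\frac{d^2u\,d^2q}{\pi^2}\;\psi_{u,q}(\zeta)\,\overline{\psi_{u,q}(\zeta')}=\delta^4(\zeta-\zeta').
\ee
Every even Schwartz function is a wave packet $\int d^2u\,d^2q\,f(u,q)\,\psi_{u,q}$ with an even Schwartz function $f$.

The translations of the little group are $\lambda\to\lambda$, $\mu\to\mu+c\lambda$. They change $\varepsilon^\sigma$ only by a gauge transformation, and they are diagonal on (\ref{waves}):
\be\label{little}
\psi_{u,q}\to\E(-c\,uq)\,\psi_{u,q}.
\ee
For $k=(\omega,0,0,\omega)$ such a translation is the triangular matrix with the off-diagonal entry $b=2\omega c$, and the phase in (\ref{little}) is $\exp(-i\,\mathrm{Re}(b\,uq)/\omega)$. The generators conjugate to $b$, multiplied by $\omega$, are the transversal components of the Pauli-Lubanski vector. Its square is therefore $-\rho^2$ with $\rho=|uq|$. We conclude that {\it the spectrum is a direct integral over $\rho>0$ of massless continuous-spin representations}. The helicities are integer because $\psi$ is even.

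The helicity representations lie at the edge $uq=0$ of this spectrum. If $\psi$ does not change under $\mu\to\mu+c\lambda$ and is multiplied by $t^{-2m}$ under $\lambda\to t\lambda$, $\mu\to t^{-1}\mu$, $|t|=1$, then the wave has the Lorentz invariant helicity
\be\label{h}
h=\sigma+m .
\ee

Such waves are not normalisable, and this cannot be improved by a different choice of the algebra or of the Killing metric. The argument is the standard one for the Mautner phenomenon \cite{howe}. Let $U$ be any strongly continuous unitary representation of $SL(2,\mathbb C)$, and let $\psi$ be a vector fixed by the upper triangular unipotent matrices. The function $\Phi(\Lambda)=(\psi,U(\Lambda)\psi)$ is invariant under left and right multiplication by these matrices. If the lower left entry $\gamma$ of $\Lambda$ is non-zero, these multiplications can set both diagonal entries to zero, so $\Phi$ depends on $\gamma$ alone. In particular
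\[
\Phi\begin{pmatrix}t&0\\ \gamma&t^{-1}\end{pmatrix}=\Phi\begin{pmatrix}1&0\\ \gamma&1\end{pmatrix}.
\]
Letting $\gamma\to0$ we get $\Phi(\mathrm{diag}(t,t^{-1}))=\|\psi\|^2$. Then $\psi$ is fixed by the diagonal matrices, and $m=0$. Thus {\it for any positive Lorentz invariant Killing metric the normalisable states with $\rho=0$ have helicity $\pm1$}. Higher helicities can enter a Lagrangian of the form $\la\CG|\CG\ra$ with such a metric only through continuous spin.

\bigskip
{\bf 4.}~Let $A_r(1^{\sigma_1},\dots,r^{\sigma_r})$ be the colour-ordered tree amplitudes of ordinary Yang-Mills theory, that is, the coefficients of $g^{r-2}\tr(L_{a_1}\cdots L_{a_r})$. They are known explicitly for all $r$ and all $\sigma_i$ \cite{dh}. If only $\sigma_i$ and $\sigma_j$ are negative, $A_r$ is a constant multiple of $\la ij\ra^4/(\la12\ra\cdots\la r1\ra)$, where $\la ij\ra=\la\lambda_i\lambda_j\ra$ \cite{pt}.

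We solve the field equation $\partial^\mu\CG_{\mu\nu}+g[\CA^\mu,\CG_{\mu\nu}]=0$ by iteration in the Lorenz gauge, starting from $\sum_{i<r}X_i\,\varepsilon_i\,e^{ik_ix}$ with $X_i=L_{a_i}\psi_i$. The equation involves only the associative product. By induction on $l$, the part of the solution which is linear in each of $X_1,\dots,X_l$ is
\[
g^{l-1}\sum_{\rm orderings}X_{i_1}\star\cdots\star X_{i_l}\;J_\mu(i_1,\dots,i_l)\;e^{i(k_1+\dots+k_l)x}.
\]
The coefficients $J_\mu$ obey the Berends-Giele recursion \cite{bg}, which makes no reference to the algebra. To get the amplitude one takes $l=r-1$, removes the last propagator and contracts with the $r$-th wave by means of (\ref{killing}). The only change from ordinary Yang-Mills theory is in the trace, so that
\be\label{amp}
\begin{split}
M_r&=g^{r-2}\sum_{S_r/Z_r}\tr(L_{a_1}\cdots L_{a_r})\;A_r(1^{\sigma_1},\dots,r^{\sigma_r})\;I_\theta(\psi_1,\dots,\psi_r),\\
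I_\theta&=\int d^4\zeta\;\psi_1\star\cdots\star\psi_r .
\end{split}
\ee

It remains to find the kernel of $I_\theta$, its value on the waves $\psi_{u_i,q_i}$ built from $(\lambda_i,\mu_i)$. We assume that no two momenta are collinear. At $\theta=0$ the first two delta functions fix $\zeta$ at $\zeta_*=(u_1\lambda_2-u_2\lambda_1)/\la12\ra$, and we get
\be\label{I0}
I_0=\frac1{|\la12\ra|^2}\;\E\Big(\sum_{i=1}^rq_i\la\zeta_*\mu_i\ra\Big)\prod_{j=3}^r\delta^2(\la\lambda_j\zeta_*\ra-u_j).
\ee
The delta functions express the fact that fields at different $\zeta$ do not interact when $\theta=0$. At $\theta>0$ they do interact, and the kernel is a smooth function (see Appendix for the derivation):
\be\label{Itheta}
\begin{split}
I_\theta&=(2\pi\theta)^{2-r}\prod_{i=1}^r\frac{\E\big(S_{i,i+1}(u_i+\theta q_i,\;u_{i+1}-\theta q_{i+1})\big)}{|\la i,i+1\ra|},\\
S_{ij}(y,z)&=\frac{\la\lambda_j\mu_i\ra\,y^2-2yz+\la\lambda_i\mu_j\ra\,z^2}{4\theta\,\la ij\ra},
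\end{split}
\ee
where the labels are taken modulo $r$. {\it The formulas (\ref{amp})--(\ref{Itheta}) give all tree amplitudes of the theory.}

There are two direct checks of (\ref{Itheta}). For $r=2$ it does not depend on $\theta$ and coincides with (\ref{I0}), as (\ref{cyc}) requires. Under $\mu_i\to\mu_i+c\lambda_i$ the sum of the exponents changes by
\[
\frac{c}{4\theta}\big((u_i-\theta q_i)^2-(u_i+\theta q_i)^2\big)=-c\,u_iq_i ,
\]
in agreement with (\ref{little}). This dependence on $\mu_i$ is the exponential factor found on kinematical grounds in \cite{bdr,bbfs}.

From (\ref{cyc}) and (\ref{complete}) we also have, for wave packets,
\[
I_\theta(\psi_1,\dots,\psi_r)=\int\frac{d^2u\,d^2q}{\pi^2}\,
I_\theta(\psi_1,\dots,\psi_l,\psi_{u,q})\,I_\theta(\overline{\psi_{u,q}},\psi_{l+1},\dots,\psi_r).
\]
Together with the factorisation of $A_r$, this shows that on a multi-particle pole $M_r$ factorises into a sum over intermediate states of positive norm.

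\bigskip
{\bf 5.}~We now turn to waves of definite helicity, beginning with $\theta>0$. For an integer $m$ define
\be\label{hwave}
\psi^{(m)}=\partial_u^{2m}\psi_{u,0}\big|_{u=0}\quad(m\geq0),\qquad
\psi^{(m)}=\partial_{\bar u}^{2|m|}\psi_{u,0}\big|_{u=0}\quad(m<0).
\ee
These waves do not depend on $\mu$ and have the helicity (\ref{h}). They are supported at $\zeta\propto\lambda$, where the vector variable is transversal to the momentum of the particle. Because (\ref{Itheta}) is smooth in $u_i$ and $q_i$, their amplitudes are finite limits of the amplitudes of wave packets.

At $q_i=0$ the Schouten identity gives
\be\label{schouten}
\frac{\la\lambda_{i-1}\mu_i\ra}{\la i-1,i\ra}+\frac{\la\lambda_{i+1}\mu_i\ra}{\la i,i+1\ra}
=\frac{\la i-1,i+1\ra}{\la i-1,i\ra\la i,i+1\ra},
\ee
and the exponents in (\ref{Itheta}) add up to $Q/4\theta$ with
\be
Q=\sum_{i=1}^r\Big(\frac{\la i-1,i+1\ra}{\la i-1,i\ra\la i,i+1\ra}\,u_i^2-\frac{2u_iu_{i+1}}{\la i,i+1\ra}\Big).
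\ee
For non-negative integers $p=(p_1,\dots,p_r)$ let $H_p=\partial_{u_1}^{2p_1}\cdots\partial_{u_r}^{2p_r}e^Q\big|_{u=0}$. This is a finite sum of Wick contractions, rational in the brackets $\la ij\ra$. Put $m_i=h_i-\sigma_i$ and $m_i^\pm=\max(\pm m_i,0)$. The holomorphic and antiholomorphic derivatives act on separate factors of $\E(Q/4\theta)$, so the colour-ordered amplitude is
\be\label{hel}
A(h_1,\dots,h_r)=(2\pi\theta)^{2-r}\Big(\frac{i}{4\theta}\Big)^{\sum|m_i|}\,
\frac{H_{m^+}\,\overline{H_{m^-}}}{\prod_i|\la i,i+1\ra|}\;A_r(1^{\sigma_1},\dots,r^{\sigma_r}).
\ee
It contains no reference vector or reference spinor.

Let us show that $H_p$ is never identically zero. It is homogeneous in each $\lambda_i$, so we may take $\lambda_i=(1,w_i)$, and then
\[
Q=\sum_i\frac{(u_{i+1}-u_i)^2}{w_{i+1}-w_i}.
\]
For $r=3$ this form is a non-zero multiple of the square of $u_1(w_3-w_2)+u_2(w_1-w_3)+u_3(w_2-w_1)$, and $H_p\neq0$ by the multinomial theorem. For $r>3$ put $\epsilon=w_2-w_1$ and write $Q=(u_1-u_2)^2/\epsilon+Q'$, with $Q'$ regular at $\epsilon=0$. Only the powers $(u_1-u_2)^{2l}$ with $l\leq p_1+p_2$ contribute to $H_p$, and the highest one absorbs all derivatives in $u_1$ and $u_2$. The coefficient of $\epsilon^{-p_1-p_2}$ in $H_p$ is therefore a non-zero constant times the function $H_{(0,p_3,\dots,p_r)}$ of the $r-1$ points $w_1,w_3,\dots,w_r$. The claim follows by induction.

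Consequently $H_{m^+}\overline{H_{m^-}}\neq0$ for generic real $w_i$. For $r\geq4$ any distinct real $w_i$ come from a real scattering process, because the real null momenta
\[
k_i=\frac{(1,w_i)\otimes(1,w_i)}{\prod_{j\neq i}(w_i-w_j)}
\]
add up to zero. Choosing exactly two of the $\sigma_i$ negative makes $A_r$ non-zero. Thus {\it for every $r\geq4$ and all integers $h_1,\dots,h_r$ the formula (\ref{hel}) contains a finite, non-zero and Lorentz invariant amplitude with these helicities}.

The earlier amplitudes of tensor gauge bosons appear at $\theta=0$. Single out one particle $i$ and take the helicity waves
\be\label{gswaves}
\psi_j=\la\lambda_j\zeta\ra^{-2m_j}\quad(j\neq i),\qquad
\psi_i=\delta^2(\la\lambda_i\zeta\ra)\,v^{2m_i}\phi(|v|),\quad v=\la\zeta\mu_i\ra,
\ee
where $\phi$ is smooth, compactly supported in $(0,\infty)$ and $\int d^2v\,\phi=1$. On the support of $\psi_i$ we have $\zeta=v\lambda_i$, and the other waves are smooth there. The integral over the phase of $v$ requires $m_i=\sum_{j\neq i}m_j$, and then
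\be\label{gsgen}
A(h_1,\dots,h_r)=A_r(1^{\sigma_1},\dots,r^{\sigma_r})\prod_{j\neq i}\la ij\ra^{-2m_j}.
\ee
This holds for any number of tensor bosons and all $\sigma_j$. In the MHV case $\sigma_i=\sigma_j=-1$, with $m_k=-m_j=s-1$ and all other $m$ equal to zero, it is proportional to
\[
\frac{\la ij\ra^4}{\la12\ra\cdots\la r1\ra}\Big(\frac{\la ij\ra}{\la ik\ra}\Big)^{2s-2},
\]
which is the formula of Georgiou and Savvidy \cite{gs}.

For three particles one uses complex momenta with $\lambda_1:\lambda_2:\lambda_3=[23]:[31]:[12]$ and the gluon amplitude $[12]^3/([23][31])$. If $m_1+m_2+m_3=0$, the product of the three waves $\la\lambda_j\zeta\ra^{-2m_j}$ does not depend on $\zeta$ and equals $[23]^{-2m_1}[31]^{-2m_2}[12]^{-2m_3}$. The vertex per unit volume of $\zeta$ is therefore
\be\label{three}
[12]^{2h_1+2h_2-1}\,[23]^{1-2h_1}\,[31]^{1-2h_2},\qquad h_1+h_2+h_3=1 .
\ee
This expression and its conjugate are the general dimensionless vertices quoted in \cite{sav17}.

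Let us compare with the Lagrangian at fixed $n=\zeta\bar\zeta$. Its tensor-vector-tensor vertex is the Yang-Mills vertex times the transversal projector \cite{sav17}. For polarisations transversal to $n$ the projector gives, up to normalisation,
\be\label{ndep}
\varepsilon_1^+\cdot\varepsilon_3^-=\frac{\la\zeta3\ra[1\bar\zeta]}{\la\zeta1\ra[3\bar\zeta]}
=\Big(\frac{[12]}{[23]}\Big)^2\,\frac{n\cdot k_1}{n\cdot k_3}.
\ee
The invariant result of \cite{sav17} corresponds to a special choice of reference spinors. For general $n$ the last factor in (\ref{ndep}) remains, while (\ref{three}) holds for every $\zeta$.

\bigskip
{\bf 6.}~In a curved space-time the indices $\lambda_1,\dots,\lambda_s$ have to be parallel transported. In \cite{sav17} they are contracted with a vector field $e_\lambda(x)$. Then $\partial_\mu\xi(x,e(x))$ contains $\partial_\mu e_\lambda$ and is no longer a variation of the component fields alone. We instead regard $\CA_\mu(x,\zeta)$ as a function on the spinor bundle and use the Levi-Civita connection. On the gauge parameter
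\be
\nabla_\mu\xi=\big(\partial_\mu+\tfrac12\omega_\mu^{\rho\sigma}M_{\rho\sigma}\big)\xi,\qquad
[\nabla_\mu,\nabla_\nu]\xi=\CR_{\mu\nu}\xi=\tfrac12R_{\mu\nu}{}^{\rho\sigma}M_{\rho\sigma}\,\xi,
\ee
where $M_{\rho\sigma}$ are the Lorentz generators acting on $\zeta$. They are derivations of the commutator and are antisymmetric with respect to (\ref{killing}). Here the Lorentz invariance of the Killing metric is essential.

After the replacement $\partial_\mu\to\nabla_\mu$ in (\ref{G}) we have $\delta\CG_{\mu\nu}=\CR_{\mu\nu}\xi+g[\CG_{\mu\nu},\xi]$, so that
\be\label{var1}
\delta\Big(-\frac14\la\CG_{\mu\nu}|\CG^{\mu\nu}\ra\Big)=-\frac12\la\CR^{\mu\nu}\xi|\CG_{\mu\nu}\ra .
\ee
The second term of (\ref{main}) varies by $\la\nabla_\mu\xi+g[\CA_\mu,\xi]\,|\,\CR^{\mu\nu}\CA_\nu\ra$. Up to a total derivative,
\be\label{var2}
\la\nabla_\mu\xi|\CR^{\mu\nu}\CA_\nu\ra=
\frac12\la\CR^{\mu\nu}\xi|\nabla_\mu\CA_\nu-\nabla_\nu\CA_\mu\ra-\la\xi|(\nabla_\mu\CR^{\mu\nu})\CA_\nu\ra .
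\ee
The derivation property and the antisymmetry in $\mu,\nu$ give $\CR^{\mu\nu}[\CA_\mu,\CA_\nu]=2[\CA_\mu,\CR^{\mu\nu}\CA_\nu]$, and therefore
\be\label{var3}
\la[\CA_\mu,\xi]|\CR^{\mu\nu}\CA_\nu\ra=-\la\xi|[\CA_\mu,\CR^{\mu\nu}\CA_\nu]\ra
=\frac12\la\CR^{\mu\nu}\xi|[\CA_\mu,\CA_\nu]\ra .
\ee
The first term of (\ref{var2}) and $g$ times (\ref{var3}) assemble into the full field strength and cancel (\ref{var1}). The exact variation of the action is
\be
\delta\int d^4x\sqrt{-g}\;\CL=-\int d^4x\sqrt{-g}\;\la\xi|(\nabla_\mu\CR^{\mu\nu})\CA_\nu\ra .
\ee
The metric (\ref{killing}) is non-degenerate and the Lorentz algebra acts faithfully on $\CK$. We conclude that {\it the action is gauge invariant if and only if $\nabla^\mu R_{\mu\nu\rho\sigma}=0$}. By the Bianchi identity this means $\nabla_\rho R_{\sigma\nu}=\nabla_\sigma R_{\rho\nu}$, which holds in every Einstein space, with arbitrary Weyl tensor and cosmological constant.

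No other quadratic term without derivatives can do better. With such a term the linear equation is $\nabla_\mu(\nabla^\mu\CA^\nu-\nabla^\nu\CA^\mu)+N^{\nu\mu}\CA_\mu=0$. Substituting $\CA_\mu=\nabla_\mu\xi$ we get
\[
(\nabla_\mu\CR^{\mu\nu})\,\xi+(N^{\nu\mu}-\CR^{\nu\mu})\nabla_\mu\xi=0 .
\]
The values of $\xi$ and $\nabla_\mu\xi$ at a point are independent, so both coefficients must vanish.

The curvature term is the analogue of the magnetic moment coupling of gluons to a background field, and the condition on the metric is the Yang-Mills equation for the spin connection \cite{charap}. For comparison, the spinor model of a continuous-spin particle with one fixed $\rho$ is consistent only at constant curvature \cite{buch2}. The Lagrangian (\ref{main}) imposes no constraint which fixes $\rho$.

The cancellation (\ref{var1})--(\ref{var3}) does not use positivity. It therefore applies also to the original tensor fields of \cite{sav05} with the indefinite Killing metric, rank by rank. For instance, with $[\nabla_\mu,\nabla_\nu]V_\lambda=R_{\mu\nu\lambda}{}^\rho V_\rho$ and covariant derivatives in the field strengths, the action with the Lagrangian
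\be
\CL_2=-\frac14G^a_{\mu\nu,\lambda}G^{a\mu\nu,\lambda}-\frac14G^a_{\mu\nu}G^{a\mu\nu,\lambda}{}_\lambda
+\frac12R^{\mu\nu\lambda\rho}A^a_{\mu\lambda}A^a_{\nu\rho}
\ee
is invariant under the non-Abelian tensor gauge transformations in every Einstein space.

\bigskip
{\bf 7.}~We close with the scope of these results. In flat space-time (\ref{main}) is also invariant under Lorentz transformations which leave $\zeta$ fixed, as happens for other infinite-component fields \cite{budini}. With respect to them it is a Yang-Mills theory with an infinite-dimensional internal algebra, and this is why its amplitudes can be found. The same is true of the Lagrangian of \cite{sav17} at fixed $n$. In curved space-time the connection acts on $\zeta$, so that gravity couples to the full spin.

The amplitudes (\ref{hel}) and (\ref{gsgen}) have branch points or higher poles at collinear momenta, which come from the non-normalisable external waves. They do not describe a local theory with a discrete spectrum of higher helicities, and so they do not contradict \cite{bc,serrani}. All our statements are classical or at tree level. Closed loops contain a divergent trace over $\CK$, and we have not defined them. We have also not studied the stability of the fields in a curved background or their back-reaction on the metric.

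\section*{\it Appendix}

We derive (\ref{Itheta}). Gaussian star-product traces of a similar kind were used for high spin correlation functions and amplitudes in \cite{colombo,didenko,ponomarev}.

Let $\theta>0$. For a basis $(\lambda,\mu)$ define operators on $L^2(\mathbb C)$, with $\la y|y'\ra=\delta^2(y-y')$, by
\be\label{rep}
\hat W_{p\lambda-q\mu}\,|y\ra=\E\big(p(y-\theta q)\big)\,|y-2\theta q\ra .
\ee
Composing two of them gives $\hat W_a\hat W_{a'}=\E(\theta(qp'-pq'))\hat W_{a+a'}$, and $qp'-pq'=\la aa'\ra$. Thus (\ref{rep}) is the Schr\"odinger representation of (\ref{star}). Since $\psi_{u,q}=\pi^{-2}\int d^2p\,\E(-pu)\,W_{p\lambda-q\mu}$, we get
\be\label{rank1}
\hat\psi_{u,q}=|u-\theta q\ra\la u+\theta q| .
\ee
Wave packets are therefore operators with Schwartz kernels, and they are of trace class. Comparing $\mathrm{Tr}\,\hat\psi_{u,q}=\delta^2(q)/4\theta^2$ with $\int d^4\zeta\,\psi_{u,q}=\pi^2\delta^2(q)$ we find
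\be\label{trace}
\int d^4\zeta\;\psi=(2\pi\theta)^2\,\mathrm{Tr}\,\hat\psi .
\ee

By the Stone-von Neumann theorem \cite{folland} the representations (\ref{rep}) for different bases $(\lambda_i,\mu_i)$ are unitarily equivalent. We may realise them in one Hilbert space, with families of kets $|y\ra_i$ each fixed up to a constant phase. Let $K_{ij}(y,z)={}_i\la y|z\ra_j$. Inserting $\lambda_j=\la\lambda_j\mu_i\ra\lambda_i+\la ij\ra\mu_i$ into $\hat W_{p\lambda_j}|z\ra_j=\E(pz)|z\ra_j$ we get
\[
\E\big(p\la\lambda_j\mu_i\ra(y-\theta p\la ij\ra)\big)\,K_{ij}(y-2\theta p\la ij\ra,z)=\E(pz)\,K_{ij}(y,z)
\]
for all complex $p$. This equation determines the dependence on $y$, and $\E(S_{ij}(y,z))$ satisfies it. The same equation for $K_{ji}(z,y)=\overline{K_{ij}(y,z)}$ determines the dependence on $z$. Because $S_{ji}(z,y)=-S_{ij}(y,z)$, it follows that
\be\label{kernel}
K_{ij}(y,z)=C_{ij}\,\E(S_{ij}(y,z))
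\ee
with a constant $C_{ij}$. The unitarity condition $\int d^2y\,\overline{K_{ij}(y,z')}K_{ij}(y,z)=\delta^2(z-z')$ gives $|C_{ij}|=(2\pi\theta|\la ij\ra|)^{-1}$.

To find the phases take one more basis $(\lambda_0,\mu_0)$, with $\lambda_0$ not proportional to any $\lambda_i$, and fix the phases of the kets by $C_{0j}>0$. Inserting the complete set $|z\ra_0$ into $K_{ij}(0,0)$ and using (\ref{schouten}) we get
\[
C_{ij}=C_{0i}C_{0j}\int d^2z\;\E(\alpha z^2),\qquad \alpha=\frac{\la ij\ra}{4\theta\la i0\ra\la0j\ra}.
\]
After a rotation of $z=z_1+iz_2$ the integrand is $\exp(2i|\alpha|(z_1^2-z_2^2))$. The phases of the two Fresnel integrals cancel, and the integral equals $\pi/(2|\alpha|)$. Hence all $C_{ij}$ are positive.

Finally, (\ref{rank1}) and (\ref{trace}) give
\[
I_\theta=(2\pi\theta)^2\prod_{i=1}^rK_{i,i+1}(u_i+\theta q_i,\;u_{i+1}-\theta q_{i+1}),
\]
and substituting (\ref{kernel}) we obtain (\ref{Itheta}).

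\end{document}
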